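\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}[theorem]{LEMMA}
\newenvironment{proof}{\par\noindent PROOF: }{\hfill$\square$\par\medskip}
\newcommand{\loopp}{LOOP$^+$}
\newcommand{\prunez}{PRUNE$_0$}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\best}{\mathrm{top}}

\begin{document}
\title{Optimal pruning in tree-style tableaux for LTL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reynolds gave a one-pass, tree-shaped tableau for linear time temporal logic (LTL) whose branches can be built independently. We prove that it stays sound and complete under a much stronger prune rule, which reads only the current branch and runs in polynomial time. The new tableau is always contained in the old one and can be exponentially smaller. We bound its size and give nearly matching lower bounds for all rules that work by comparing labels. We then ask whether pruning can make the tableau singly exponential in the length of the formula. It can, with a rule whose test lies in NP. No polynomial-time rule can, provided that NP is hard on average, and so in particular if one-way functions exist.
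\end{abstract}

\section{Introduction}

Satisfiability for LTL is PSPACE-complete \cite{SC85}, and tableaux are among the standard ways of deciding it. The tableau of Reynolds \cite{Rey16a,Rey16b} is a tree of sets of formulas in which each branch is accepted or rejected without consulting any other. His main theorem says that it is sound, complete and terminating, whatever the order of the static rules. Termination comes from the PRUNE rule, which rejects a branch that keeps returning to a label without progress.

This paper determines how much more can be pruned. Suppose that a formula of length $n$ gives rise to $N$ states, each with at most $d$ ways of moving on and at most $k$ pending eventualities. We measure a tableau by its number of \emph{entry nodes}, the nodes at which a new time point begins.

We replace PRUNE by a rule called TIDY and prove the same correctness theorem (Theorem~\ref{thm:main}). The tableau then has at most
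\[
\min\{\,8^N d^{\,2N+k-2},\; P^{\,k+1}\,\}
\]
entry nodes, where $P$ counts the simple walks among the states (Theorem~\ref{thm:size}). For rules that only compare labels and eventualities, both exponents are optimal up to small additive constants (Theorem~\ref{thm:blind}). With PRUNE, the exponent of $d$ is at least $(k-1)(N-2)$, and the size can be exponential in $\sqrt P$ already for $k=2$. The new tableau is always a subtree of the old (Theorem~\ref{thm:compare}).

These bounds are still doubly exponential in $n$. One would most like a tableau of size $2^{O(n)}$ with independent branches. We give a rule that achieves this, but applying it is an NP problem (Theorem~\ref{thm:least}). We prove that no polynomial-time rule, however it uses the formula, achieves even $2^{n^{O(1)}}$, unless NP is easy on average (Theorem~\ref{thm:hard}). Some hypothesis is needed here, because $\mathrm{P}=\mathrm{NP}$ would make our NP rule polynomial.

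Section~\ref{sec:context} gives context and Section~\ref{sec:syntax} fixes the logic. Sections~\ref{sec:idea}--\ref{sec:motiv} present and motivate the tableau. Soundness and completeness are proved in Sections~\ref{sec:sound} and~\ref{sec:complete}. The complexity results are in Section~\ref{sec:complex} and the comparison with Reynolds' tableau is in Section~\ref{sec:compare}. Section~\ref{sec:concl} concludes.

\section{Context and Earlier Approaches}
\label{sec:context}

\subsection{Graphs and trees}

Graph-shaped tableaux such as Wolper's \cite{Wol85} build each label once. They are singly exponential, but need access to the whole graph. Schwendimann's tableau \cite{Sch98} is a tree, but sibling branches must combine their results. Reynolds removed that communication.

His system has since been implemented \cite{BGMR16}, parallelised \cite{MR17}, extended to past and timed operators \cite{GMR17,GGMR18} and encoded into SAT \cite{GGMV24}. These works keep the PRUNE rule essentially unchanged, and we know of no stronger rule for it in the literature.

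\subsection{What is new and what is borrowed}

The TIDY rule and the upper and lower bounds are new. The static rules, TRANSITION and the soundness argument follow \cite{Rey16a}. Completeness is proved by following a well-chosen model, as in \cite{GGMR18}, and we compare labels by their $X$-formulas, as in the encoding of \cite{GGMV24}. Greedy tours of fairness constraints appear in \cite{CGMZ95}. Spanning a strongly connected graph by two trees is a standard device \cite{FJ81}.

Our NP rule rests on the distinction between shortest and loop-free paths, familiar from bounded model checking \cite{BCCZ99}. The hardness theorem uses Impagliazzo's hard-core lemma \cite{Imp95} and the designs and table look-ups of Nisan and Wigderson \cite{NW94}. It is related in spirit to the theorem of Dell et al.\ \cite{DKMW13} that efficiently pruning the witnesses of a circuit down to a single one would put NP in P/poly.

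\section{Syntax and Semantics}
\label{sec:syntax}

We use negation normal form. Formulas are built from $\top$, $\bot$ and literals $p,\neg p$ by $\wedge$, $\vee$, $X$, $U$ and $R$. They are evaluated at the times $0,1,2,\dots$ of an infinite sequence of sets of atoms, with the usual Boolean clauses.

The formula $X\alpha$ holds at $i$ iff $\alpha$ holds at $i+1$. The formula $\alpha U\beta$ holds at $i$ iff $\beta$ holds at some $j\ge i$ and $\alpha$ holds at all times in $[i,j)$. The dual $\alpha R\beta$ means $\neg(\neg\alpha\, U\neg\beta)$. We write $F\beta$ for $\top U\beta$ and $G\alpha$ for $\bot R\alpha$. A \emph{model} of a formula is a sequence in which it holds at time $0$.

\section{General Idea of the Tableau}
\label{sec:idea}

Fix a formula $\phi$ of length $n$. A tableau for $\phi$ is a tree labelled by sets of formulas, with $\{\phi\}$ at the root. Its leaves are ticked or crossed, and it is \emph{successful} if some leaf is ticked. By ``the tableau'' we mean the result of applying the rules exhaustively.

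Literals and formulas $X\alpha$ are \emph{elementary}. Every other formula has zero, one or two \emph{options}:
\[
\begin{array}{ll@{\qquad\qquad}ll}
\bot: & \mbox{none} & \alpha\vee\beta: & \{\alpha\}\ \mid\ \{\beta\}\\
\top: & \{\} & \alpha U\beta: & \{\beta\}\ \mid\ \{\alpha,X(\alpha U\beta)\}\\
\alpha\wedge\beta: & \{\alpha,\beta\} & \alpha R\beta: & \{\alpha,\beta\}\ \mid\ \{\beta,X(\alpha R\beta)\}
\end{array}
\]
A formula holds at a time iff all the members of one of its options hold then. The first and second options count as different even when they are equal as sets.

A \emph{move} $e$ from a set $\Delta$ consists of a set $\Theta(e)$ and a choice of one option for each of its non-elementary members. We require that $\Theta(e)$ is the least superset of $\Delta$ closed under the chosen options, and that it contains no pair $p,\neg p$. The \emph{source} of $e$ is $\Delta$ and its \emph{target} is $\{\alpha\mid X\alpha\in\Theta(e)\}$.

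The \emph{states} are the sets reachable from $\{\phi\}$ by moves. States and moves form a directed multigraph $\Gr(\phi)$. A branch of the tableau will trace a walk in this graph, and the TIDY rule will see only the moves on that walk.

An \emph{eventuality} is a subformula $\alpha U\beta$ of $\phi$. A move $e$ \emph{fulfils} it if $\beta\in\Theta(e)$. The eventualities belonging to a state are its \emph{needs}. From the options for $U$ we have:
\begin{equation}\label{eq:persist}
\mbox{a need of the source of $e$ that $e$ does not fulfil is a need of the target of $e$.}
\end{equation}
A non-empty closed walk is \emph{good} if it fulfils every need of its initial state. By (\ref{eq:persist}), an unfulfilled need of one state on a closed walk is a need of all its states. So goodness does not depend on the starting point.

To break ties, list the two-option subformulas of $\phi$ in order of first occurrence. Code a move by writing, for each of them, $0$ if it is not in $\Theta(e)$ and otherwise the number of the chosen option. Order the moves from a state lexicographically by their codes. Order the walks from a state by length and then lexicographically. The word \emph{least} refers to this order, and empty walks are allowed. Replacing a prefix of a walk by a smaller walk with the same ends gives a smaller walk.

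Finally, $N\le 2^n$ is the number of states, $d\ge1$ bounds the number of moves from a state, and $k$ is the largest number of needs of a state. A walk is \emph{simple} if its moves have distinct sources, and $P$ is the number of simple walks in $\Gr(\phi)$.

\section{Rules}
\label{sec:rules}

There are three \emph{static} rules. The first two take priority.

\medskip\noindent{\bf [CONTRADICTION]:} Cross a node whose label contains some $p$ and $\neg p$.

\medskip\noindent{\bf [REPEAT]:} Cross a node if, since the last TRANSITION (or the root), its branch has used both options of one formula.

\medskip\noindent{\bf [DECOMPOSE]:} Pick a non-elementary formula in the label. For each of its options, add a child in which the formula is replaced by that option. If it has no option, cross the node.

\medskip
The pick may depend on the branch in any way. We call the way of picking the \emph{order of the static rules}. A node to which no static rule applies is \emph{poised}; its label may be empty. An \emph{entry node} is the root or a node created by TRANSITION.

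\begin{lemma}\label{lem:static}
Below an entry node labelled by a state $\Delta$, the static rules generate a tree with $2^{O(n)}$ nodes. Its poised nodes correspond bijectively to the moves $e$ from $\Delta$, with $\Theta(e)$ the union of the labels on the path.
\end{lemma}
\begin{proof}
The total length of the non-elementary formulas in the label starts at no more than $n^2$ and falls at each decomposition. By REPEAT, a path of uncrossed nodes is determined by its length and one option for each subformula. This gives the size bound.

On a path to a poised node, every non-elementary formula that appears is decomposed, always by the same option, and elementary formulas are never removed. So the path defines a move. Paths that diverge define different moves. Conversely, following the choices of a move $e$ keeps all labels inside $\Theta(e)$, so it leads to a poised node, and this node defines $e$.
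\end{proof}

Thus a poised node determines a walk $w=e_1\cdots e_m$ through states $\{\phi\}=\Delta_0,\dots,\Delta_m$, and different poised nodes determine different walks.

Consider a factorisation $w=tc$, and let $s$ be the state where $t$ ends and $c$ begins. Let $H$ be the set of moves occurring in $c$. A move of $c$ makes \emph{progress} if it fulfils a need of $s$ that no earlier move of $c$ fulfils. Cutting $c$ after each progress move gives $c=c_1\cdots c_jc_{j+1}$, where $j\le k$ and the last piece may be empty. The walk $w$ is \emph{tidy} if some factorisation satisfies the following three conditions.
\begin{enumerate}
\item[(a)] The walk $t$ visits no state twice, and has no state but $s$ in common with $c$.
\item[(b)] For each $e\in H$, either no walk in $H\setminus\{e\}$ leads from the source of $e$ to its target, or $e$ is the only member of $H$ that fulfils some need of $s$.
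\item[(c)] For $i\le j$, the piece $c_i$ is the least walk in $H$ that starts where $c_i$ does and whose last move fulfils a need of $s$ left unfulfilled by $c_1\cdots c_{i-1}$. The piece $c_{j+1}$ is the least walk in $H$ between its ends.
\end{enumerate}

At a poised node we use the first of the following rules that applies.

\medskip\noindent{\bf [\loopp]:} Tick the node if, for some $l<m$, we have $\Delta_m\subseteq\Delta_l$ and every need of $\Delta_m$ is fulfilled by one of $e_{l+1},\dots,e_m$.

\medskip\noindent{\bf [TIDY]:} Cross the node if $w$ is not tidy.

\medskip\noindent{\bf [TRANSITION]:} Add one child, labelled $\Delta_m$.

\section{Comments and Motivation}
\label{sec:motiv}

PRUNE looks for a wasted interval between two visits to the same label. It cannot see that a detour at one state merely repeats the work of a detour at another. Imagine a long chain of states, each with a self-loop that fulfils the same eventuality. PRUNE lets a branch take any subset of the loops. Condition (b) crosses a branch as soon as it takes a second one.

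In general, a branch should approach a minimal set of moves supporting a good closed walk, and then tour that set in one prescribed way. Condition (a) describes the approach, (b) the minimality and (c) the tour. The branch does not know where its tour began, so every factorisation is tried.

\begin{theorem}\label{thm:main}
For every formula $\phi$ and every order of the static rules, the tableau is finite, and it is successful iff $\phi$ is satisfiable.
\end{theorem}

The two directions are Lemmas~\ref{lem:sound} and~\ref{lem:complete}. Finiteness follows from Theorem~\ref{thm:size}.

\section{Proof of Soundness}
\label{sec:sound}

\begin{lemma}\label{lem:sound}
If \loopp\ ticks a node, then $\phi$ and the label of that node are satisfiable.
\end{lemma}
\begin{proof}
Let $\Theta_0,\Theta_1,\dots$ be the sets $\Theta(e)$ along the sequence $e_1\cdots e_l(e_{l+1}\cdots e_m)^\omega$. Since $\Delta_m\subseteq\Delta_l$, if $X\alpha\in\Theta_i$ then $\alpha\in\Theta_{i+1}$. Make an atom true at time $i$ iff it is in $\Theta_i$. We show by induction on formulas that every member of $\Theta_i$ holds at time $i$.

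Literals, Boolean connectives and $X$ are immediate. If $\alpha R\beta\in\Theta_i$, then $\beta$ is in each set from $\Theta_i$ onwards, either for ever or up to and including one that also contains $\alpha$. So $\alpha R\beta$ holds at $i$.

If $\alpha U\beta\in\Theta_i$, then $\alpha$ and $X(\alpha U\beta)$ are in each set from $\Theta_i$ onwards until $\beta$ appears. If $\beta$ never appeared, $X(\alpha U\beta)$ would be in $\Theta(e_m)$, making $\alpha U\beta$ a need of $\Delta_m$. The next lap would then contain $\beta$, a contradiction. So $\alpha U\beta$ holds at $i$.

Finally $\phi\in\Theta_0$, and the ticked label is a subset of $\Theta(e_m)$.
\end{proof}

\section{Proof of Completeness}
\label{sec:complete}

\begin{lemma}\label{lem:good}
If $\phi$ is satisfiable, then $\Gr(\phi)$ has a good closed walk.
\end{lemma}
\begin{proof}
Fix a model. We define states $\Delta_i$ true at time $i$, starting with $\Delta_0=\{\phi\}$. For each non-elementary formula true at $i$, choose an option true at $i$, preferring the first. These choices generate a move from $\Delta_i$, whose target $\Delta_{i+1}$ is true at $i+1$.

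A need $\alpha U\beta$ of $\Delta_i$ persists until it is fulfilled, and this happens no later than the first time from $i$ onwards at which $\beta$ holds. Some state recurs infinitely often. A long enough stretch between two of its occurrences is good.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\phi$ is satisfiable, then its tableau is successful.
\end{lemma}
\begin{proof}
Among the sets of moves of good closed walks, choose one, $K$, that is minimal under inclusion. It is strongly connected. Let $t$ be a shortest walk from $\{\phi\}$ to a state of $K$, and let $s$ be that state. Every need of $s$ is fulfilled by a move of $K$.

Build a walk $c$ from $s$ in phases. While some need of $s$ is unfulfilled, append the least walk in $K$ whose last move fulfils such a need. When none remains, stop if $c$ is non-empty and ends at $s$. Otherwise append, as a closing phase, the least non-empty walk in $K$ that ends at $s$.

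The walk $tc$ meets the condition of \loopp. We claim that all its proper prefixes are tidy. Granting this, Lemma~\ref{lem:static} lets us follow $tc$ down the tableau, and we meet a tick at or before its end.

A prefix of $t$ is tidy, with the second factor empty. So consider $tc'$, where $c'$ is a proper prefix of $c$, and let $H\subseteq K$ be the set of moves of $c'$. Condition (a) holds by the choice of $t$.

Suppose that (b) fails for $e\in H$. Take a good closed walk at $s$ whose set of moves is $K$. Replace every occurrence of $e$ by a walk in $H\setminus\{e\}$ with the same ends. The result is closed at $s$ and uses exactly the moves in $K\setminus\{e\}$. It still fulfils every need of $s$, since each need fulfilled by $e$ is fulfilled by another member of $H$. If it is non-empty, this contradicts the minimality of $K$. If it is empty, then $K=\{e\}$ and $c=e$, so $c'$ is empty, contradicting $e\in H$.

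For (c), note that a phase other than the closing one makes progress at its last move and at no earlier one, since otherwise it would not be least. The closing phase makes no progress. So the pieces of $c'$ are some complete phases followed by a proper prefix of the next phase. The complete phases lie in $H$ and are least in $K$, so they are least in $H$. The last piece is least between its ends, since a smaller walk could replace it and give a smaller phase with the same last move.
\end{proof}

\section{Complexity}
\label{sec:complex}

\subsection{The size of the tableau}

Each rule can be tested in time polynomial in the size of the branch. For TIDY, try every factorisation, and check (b) and (c) by breadth-first searches in $H$. By Lemma~\ref{lem:static}, the number of nodes is at most $2^{O(n)}$ times the number of entry nodes.

\begin{theorem}\label{thm:size}
The tableau has at most $\min\{8^Nd^{\,2N+k-2},P^{\,k+1}\}$ entry nodes.
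\end{theorem}
\begin{proof}
Distinct entry nodes have distinct tidy walks, the root having the empty one. So we count tidy walks $w=tc_1\cdots c_{j+1}$.

By (c) each piece is simple, and by (a) so is $tc_1$. Hence $w$ is a concatenation of at most $k+1$ simple walks. This gives the bound $P^{k+1}$.

For the other bound, we first show that $w$ uses at most $q=2N+k-2$ distinct moves. Let $c$ visit $M$ states, and let $H$ have $g$ strongly connected components. The walk $c$ passes through these in turn, so exactly $g-1$ moves of $H$ join different components. In each component choose a root, a spanning tree directed towards it, and a spanning tree directed away from it. These trees use at most $2(M-g)$ moves in all. Any other move of $H$ can be bypassed through the trees, so by (b) it is the only one to fulfil some need of $s$. There are at most $k$ such moves. Thus $|H|\le 2M+k-2$. Since $t$ has at most $N-M$ moves, the claim follows.

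Next, $w$ is determined by its set of moves, the state $s$ and its last state. Indeed, by (a), each state of $t$ before $s$ is the source of only one move in the set. This determines $t$, and $H$ consists of the remaining moves. Condition (c) then determines $c_1,c_2,\dots$ in turn, for as long as some move of $H$ fulfils an outstanding need. The last state determines $c_{j+1}$.

There are at most $dN$ moves in $\Gr(\phi)$, so the number of tidy walks is at most
\[
N^2\sum_{i\le q}\binom{dN}{i}\ \le\ N^2d^{\,q}\,(1+1/d)^{dN}\ \le\ N^2\exp(N)\,d^{\,q}\ \le\ 8^Nd^{\,q}.
\]
\end{proof}

\subsection{Rules that compare labels cannot do much better}
\label{sec:blind}

A \emph{closure rule} is any procedure that is shown a branch and may tick or cross its last node. It is used with the static rules and TRANSITION, in place of \loopp\ and TIDY. It is \emph{correct} if it ticks only nodes with satisfiable labels and the tableau of every satisfiable formula has a tick.

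A model of a node's label extends backwards to a model of $\phi$ in which all the labels above that node hold at their respective times. This is because each option implies its formula, and the literals of a poised label are consistent. So a correct rule ticks nothing when $\phi$ is unsatisfiable.

A closure rule is \emph{blind} if it acts only at poised nodes and its verdict depends only on the \emph{pattern} of the walk. The pattern records:
\begin{itemize}
\item which states and poised labels on the branch are empty or included in one another;
\item which moves of the walk are equal, and how those with a common source are ordered;
\item for each eventuality, identified only by a number, which of the states contain it and which of the moves fulfil it.
\end{itemize}
Reynolds' rules and ours are blind.

We need formulas with prescribed graphs. Let $D$ be a finite directed multigraph with root $r$, in which each edge has at most one of the colours $1,\dots,k$. Let $H$ be a set of edges of $D$. For an edge $e$ from $u$ to $v$, let $\theta_e$ be the conjunction of:
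\begin{itemize}
\item an atom $a_e$, the formulas $p_u$ and $Xp_v$, and $\neg p_{u'}$ for all vertices $u'\ne u$;
\item for each $j$, the literal $q_j$ if $e$ has colour $j$, and $\neg q_j$ otherwise;
\item $\top$ if $e\in H$, and $\bot$ otherwise.
\end{itemize}
Put
\[
\psi_H=G\Big(\bigvee_{e\in D}\theta_e\ \wedge\ \bigwedge_{j}XFq_j\Big),\qquad \phi_H=p_r\wedge\psi_H .
\]
Apart from the initial state, which behaves as a copy of $r$, the states are the sets $\{p_v,\psi_H,Fq_1,\dots,Fq_k\}$. An edge of $H$ gives one move from such a state, or two if it has a colour $j$, because both options of $Fq_j$ are then available. A move fulfils $Fq_j$ iff its edge has colour $j$.

So $\phi_H$ is satisfiable iff, within $H$, one can reach from $r$ a closed walk with all $k$ colours. Moreover, a walk that uses only edges of $H\cap H'$ has the same pattern for $\phi_H$ as for $\phi_{H'}$.

\begin{theorem}\label{thm:blind}
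Fix a correct blind closure rule. Let $k\ge2$, let $\ell,a\ge1$, and put $N=k\ell+2$. Among the formulas with parameters $N$, $k$ and $d=(k+1)a$, there is one whose tableau has at least $a^{2N+k-5}$ entry nodes. There is also an unsatisfiable one whose tableau has at least $a^{2N+k-\ell-5}/k$ entry nodes. For fixed $k$ and $\ell\ge2$, the latter number is $\Omega(P^{k-1})$ as $a\to\infty$.
\end{theorem}
\begin{proof}
Let $D$ be a star with centre $r$ and $k$ arms, each of $\ell$ links. Each link consists of a bundle of $a$ parallel edges in each direction. At the tip of arm $j$ there is a bundle of $a$ loops of colour $j$. There are $g=(2\ell+1)k=2N+k-4$ bundles.

Let $H$ consist of one edge from each bundle; there are $a^g$ choices. Then $\phi_H$ is satisfiable, so some walk $w_H$ is ticked. Let $H'\subseteq H$ be the set of edges that it uses. By blindness $w_H$ is also ticked for $\phi_{H'}$, so $\phi_{H'}$ is satisfiable. A closed walk with all colours needs every bundle, and hence $H'=H$.

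Again by blindness, the proper prefixes of $w_H$ give entry nodes in the tableau for $\phi_D$. The longest determines $H$ up to $a$ choices. So this tableau has at least $a^{g-1}$ entry nodes.

Now let $j$ be the last colour that $w_H$ discovers, and cut $w_H$ just before its first edge of that colour. This prefix has used every bundle of the other arms and the outward bundles of arm $j$. So it determines $H$ up to $a^{\ell+1}$ choices. It gives an entry node in the tableau for $\phi_{D_j}$, where $D_j$ is the set of edges not of colour $j$. That formula is unsatisfiable. For some $j$ we obtain at least $a^{g-\ell-1}/k$ entry nodes.

For $\ell\ge2$, a simple walk has at most $2\ell+1$ moves, so $P=O(a^{2\ell+1})$. Finally $g-\ell-1\ge(2\ell+1)(k-1)$.
\end{proof}

\subsection{A singly exponential tableau}

A rule that is not blind can read $\phi$ at the root and reason about moves that the branch has never taken. Consider replacing TIDY by the following.

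\medskip\noindent{\bf [LEAST]:} Cross a poised node unless its walk factorises as $tc$, with middle state $s$, so that two conditions hold. First, $t$ is the least walk in $\Gr(\phi)$ from $\{\phi\}$ to $s$. Second, $c$ is least among the walks in $\Gr(\phi)$ that have the same ends as $c$ and fulfil the same needs of $s$.

\begin{theorem}\label{thm:least}
With LEAST in place of TIDY, the tableau is sound and complete, has $2^{O(n)}$ nodes, and can be built in time $2^{O(n)}$. Deciding from a branch whether LEAST crosses it is in NP.
\end{theorem}
\begin{proof}
Soundness is Lemma~\ref{lem:sound}. For completeness, use Lemma~\ref{lem:good} to choose a state $s$ on a good closed walk. Let $t$ be the least walk to $s$, and let $c$ be the least good closed walk at $s$. Prefixes of $t$ pass the rule, with the second factor empty. So does $tc'$ for each proper prefix $c'$ of $c$, since a smaller replacement for $c'$ would give a smaller good closed walk. Hence \loopp\ applies at or before the end of $tc$.

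A walk that passes is determined by $s$, its last state and a set of needs of $s$. So there are at most $N^22^k$ entry nodes. The rule can be tested in time $2^{O(n)}$ by breadth-first search on pairs consisting of a state and a set of needs.

A certificate for crossing gives, for each factorisation, a smaller replacement for one of the factors. Each replacement is no longer than the walk itself, and its moves can be checked in polynomial time.
\end{proof}

\subsection{No polynomial-time rule is singly exponential}

In effect, LEAST recomputes what other branches have found. We now show that an expensive rule is unavoidable.

Call a language $A$ \emph{$(S,\delta)$-hard at length $m$} if every circuit of size at most $S$ misjudges membership in $A$ on more than a fraction $\delta$ of $\{0,1\}^m$. Say that \emph{NP is hard on average} if there is an $A\in\mathrm{NP}$ with the following property. For every $b$ there are arbitrarily large $m$, each with some $\delta\le1/2$, such that $A$ is $((m/\delta)^b,\delta)$-hard at length $m$. This follows from the existence of one-way functions secure against polynomial-size circuits; see \cite{IL90,BT06}.

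\begin{theorem}\label{thm:hard}
Fix $A\in\mathrm{NP}$, a correct closure rule and an order of the static rules, the last two computable in time polynomial in the size of the branch. There are $b,\gamma>0$ and a polynomial $p$ such that the following holds for all large $m$. If $A$ is $(S,\delta)$-hard at length $m$, with $\delta\le 1/2$ and $S\ge(m/\delta)^b$, then some unsatisfiable formula of length at most $p(m)$ has a tableau with at least $2^{S^\gamma}$ nodes.
\end{theorem}

So if NP is hard on average, no such rule gives tableaux of size $2^{n^{O(1)}}$. If some language in NP is $(2^{m^{\Omega(1)}},m^{-O(1)})$-hard at infinitely many lengths, every such rule has worst-case size $2^{2^{n^{\Omega(1)}}}$.

The idea is to make a branch run through many instances of $A$, either giving a witness for each or skipping it. Only a branch that gives every available witness can lead to a model. To prune the others, the rule would have to notice when a skipped instance had a witness.

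We use the hard-core lemma \cite{Imp95}, in the form given in \cite[Chapter 19]{AB09}. \emph{If $A$ is $(S,\delta)$-hard at length $m$ and $\varepsilon>0$, then there is a distribution on $\{0,1\}^m$, giving each string probability at most $1/(\delta2^m)$, under which no circuit of size at most $\varepsilon^2S/(100m)$ decides $A$ with probability above $1/2+\varepsilon$.}

\medskip
\begin{proof}
{\bf Parameters.} We use a power of two $L=2^\ell$. All circuits built below have size at most $(Lm)^\kappa$, for a constant $\kappa$ depending only on the data fixed in the theorem. Call such circuits \emph{small}. Take $L$ to be the largest power of two not exceeding $S^{1/(\kappa+3)}$, and take $b=(\kappa+2)(\kappa+3)$. Every function of $m$ bits has a circuit of size $2^m$, so $S<2^m$ and $\ell\le m$. Put $\lambda=\delta L$. Then $\lambda\ge\frac12S^{1/(2\kappa+6)}$.

Let $\chi(y)=1$ if $y\in A$ and $\chi(y)=-1$ otherwise. Apply the hard-core lemma with $\varepsilon=1/(2L)$. For large $m$ it covers all small circuits, their negations and the constants. Multiplying the distribution by $\delta2^m$ gives a function $h:\{0,1\}^m\to[0,1]$ of mean $\delta$ such that, for uniform $y$,
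\begin{equation}\label{eq:core}
\big|\Ex_y[h(y)\chi(y)C(y)]\big|\le\delta/L\qquad\mbox{for every small $0/1$-valued circuit $C$.}
\end{equation}

{\bf The instances.} Choose a prime $q\in[m,2m]$. For $0\le i<L$, let $J_i\subseteq\{0,\dots,m-1\}\times\mathbb{Z}_q$ be the graph of the polynomial of degree less than $\ell$ whose coefficients are the binary digits of $i$. Each $J_i$ has $m$ elements, and two different sets share fewer than $\ell$. For a string $z$ of $mq$ bits indexed by these pairs, let $y_i$ be its restriction to $J_i$.

Code the witnesses for $A$ as non-zero numbers of $m^{O(1)}$ bits. A number is \emph{legal} for $y$ if it is $0$ or a witness for $y$. Let $\best(y)$ be the largest legal number. It is non-zero iff $y\in A$.

{\bf The formula.} Given $z$ and one more string $y\in\{0,1\}^m$, consider a machine that reads one input number in each round. In round $i<L$ it halts if the input is not legal for $y_i$, and otherwise adds it to a running total. In later rounds it halts unless the input is $0$. During those later rounds it tests, by exhaustive search, whether $y\in A$ and whether the total equals $\sum_i\best(y_i)$. If both tests succeed it runs for ever, and otherwise it halts.

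The machine has exactly one infinite run if $y\in A$, and none if $y\notin A$. It uses $m^{O(1)}$ bits of memory, and one round is computed by a circuit of size $m^{O(1)}$.

Take an atom for each memory bit, input bit and gate. Let $\phi(z,y)$ be the conjunction of the literals describing the initial memory with $G\theta$, where $\theta$ is the conjunction of:
\begin{itemize}
\item $u\vee\neg u$ for each input bit $u$;
\item for each gate, the disjunction of the rows of its truth table;
\item $(g\wedge Xx)\vee(\neg g\wedge X\neg x)$ for each memory bit $x$, where gate $g$ gives its next value;
\item the literal saying that the machine does not halt in this round.
\end{itemize}
This formula can be constructed in time polynomial in $m$, which gives $p$. Its models are the infinite runs. The alternatives of each disjunction exclude one another. So a run determines a branch, obtained by always taking the option true of that run, and the second option for $G\theta$. The static rules never cross this branch.

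For $T\subseteq\{0,\dots,L-1\}$, let $\pi(T)$ be the branch of the first $L$ rounds when the input in round $i$ is $0$ for $i\in T$ and $\best(y_i)$ for $i\notin T$. Say that $\pi(T)$ \emph{survives} if the closure rule acts on none of its nodes. Given $z$, $y$ and the inputs, a small circuit computes the branch and the first action of the rule on it.

{\bf Choosing $y$.} For fixed $z$, let $C_z(y)=1$ if the first action of the rule on $\pi(\emptyset)$ is a cross, and $C_z(y)=0$ otherwise. This is a small circuit, with the numbers $\best(y_i)$ wired in.

If $y\in A$, the tableau has a ticked node. A model of its label extends backwards to a model of $\phi(z,y)$, so the node lies on the branch of the unique infinite run. That branch begins with $\pi(\emptyset)$, and hence $C_z(y)=0$. By (\ref{eq:core}), $\Ex_y[h(y)C_z(y)]\le\delta/L$. Also by (\ref{eq:core}), the strings outside $A$ contribute at least $(\delta-\delta/L)/2\ge\delta/4$ to the mean of $h$. Averaging over uniform $z$, we find $y\notin A$ with $\Pr_z[C_z(y)=1]\le4/L$.

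Fix this $y$. Every $\phi(z,y)$ is now unsatisfiable, so nothing is ticked, and
\begin{equation}\label{eq:base}
\Pr_z[\pi(\emptyset)\mbox{ survives}]\ge1-4/L .
\end{equation}

{\bf Hard positions.} Choose $z$ uniformly, and independently choose uniform $\tau_0,\dots,\tau_{L-1}$ in $[0,1]$. Put $\xi_i=\chi(y_i)$ if $\tau_i<h(y_i)$, and $\xi_i=0$ otherwise. Let $I^+=\{i\mid\xi_i=1\}$ and $I^-=\{i\mid\xi_i=-1\}$.

Fix an index $i$, the bits of $z$ outside $J_i$, and all $\tau_l$ with $l\ne i$. For $l\ne i$, the values $\xi_l$ and $\best(y_l)$ then depend on fewer than $\ell$ bits of $y_i$. They can therefore be read from tables with at most $L$ rows each. Averaging over $\tau_i$ and using (\ref{eq:core}), we obtain
\begin{equation}\label{eq:nw}
\big|\Ex[\xi_iC]\big|\le\delta/L
\end{equation}
for each $0/1$-valued $C$ used below, since each is computed in time $(Lm)^{O(1)}$ from $z$ and the values $\xi_l,\best(y_l)$ with $l\ne i$.

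In particular $|\Ex\,\xi_i|\le\delta/L$, and $|\Ex\,\xi_i\xi_l|\le2\delta/L$ for $l\ne i$. Also $\Ex\,\xi_i^2=\delta$. It follows that
\begin{equation}\label{eq:moments}
\Ex|I^+|\ge(\lambda-1)/2,\qquad \Ex\big[(|I^+|-|I^-|)^2\big]\le3\lambda .
\end{equation}

{\bf Skipping one more witness.} Let $f_j$ be the fraction of the $j$-element sets $T\subseteq I^+$ for which $\pi(T)$ survives, with $f_j=0$ if $|I^+|<j$.

Fix $j$. For each $i$, choose a uniform $j$-element set $T\subseteq I^+\setminus\{i\}$, and let $C_i$ indicate whether $\pi(T\cup\{i\})$ survives. Put $C_i=0$ if there is no such set. We can choose $T$ as the first $j$ members of $I^+\setminus\{i\}$ in an independent random ordering of the indices. Once that ordering is fixed, $C_i$ is computed without $\xi_i$ or $\best(y_i)$, so (\ref{eq:nw}) applies.

If $i\in I^-$, then $\best(y_i)=0$ and $\pi(T\cup\{i\})=\pi(T)$. If $i$ is uniform in $I^+$, then $T\cup\{i\}$ is a uniform $(j+1)$-element subset of $I^+$. Summing (\ref{eq:nw}) over $i$ therefore gives
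\[
\Big|\Ex\big[\,|I^+|f_{j+1}-|I^-|f_j\,\big]\Big|\le\delta\le1 .
\]
Together with (\ref{eq:moments}), and since $\lambda$ is large, this yields
\[
\Ex\big[|I^+|f_{j+1}\big]\ \ge\ \Ex\big[|I^+|f_j\big]-\sqrt{3\lambda}-1\ \ge\ \Ex\big[|I^+|f_j\big]-2\sqrt\lambda .
\]

By (\ref{eq:base}) and (\ref{eq:moments}), $\Ex[|I^+|f_0]\ge(\lambda-1)/2-4$. So for $r=\lfloor\sqrt\lambda/16\rfloor$ we have $\Ex[|I^+|f_r]\ge\lambda/4$. Choose an outcome with $|I^+|f_r\ge\lambda/4$. Different subsets of $I^+$ give different branches, so the number of surviving branches in the tableau for $\phi(z,y)$ is at least
\[
f_r\binom{|I^+|}{r}\ \ge\ f_r\Big(\frac{|I^+|}{r}\Big)^r\ \ge\ \Big(\frac{\lambda}{4r}\Big)^r\ \ge\ 2^r .
\]
For large $m$ we have $r\ge S^\gamma$ with $\gamma=1/(4\kappa+13)$.
\end{proof}

\section{Comparisons with the Reynolds Tableau}
\label{sec:compare}

\subsection{His rules}

We read Reynolds' system \cite{Rey16a} on formulas in negation normal form, where his rule for $\neg U$ is the rule for $R$. It has no REPEAT rule. Write $\Gamma_i$ for the poised label of the move $e_i$. In our notation his closure rules are as follows.
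\begin{itemize}
\item EMPTY ticks an empty label.
\item LOOP ticks if $\Gamma_m\subseteq\Gamma_l$ for some $l<m$ and $e_{l+1}\cdots e_m$ fulfils all needs of $\Delta_l$.
\item PRUNE crosses if $\Gamma_l=\Gamma_{l'}=\Gamma_m$ for some $l<l'<m$, and each need of $\Delta_m$ fulfilled by $e_{l'+1}\cdots e_m$ is also fulfilled by $e_{l+1}\cdots e_{l'}$.
\item \prunez\ crosses if $\Gamma_{l'}=\Gamma_m$ for some $l'<m$, the state $\Delta_m$ has a need, and $e_{l'+1}\cdots e_m$ fulfils none of its needs.
\end{itemize}

\begin{theorem}\label{thm:compare}
With the same order of static rules, the TIDY tableau is a subtree of Reynolds' tableau, for every formula. There are unsatisfiable formulas of length $O(M^2)$ for which the former has $M^{O(1)}$ nodes and the latter has at least $2^{M-1}$.
\end{theorem}
\begin{proof}
For the first claim, we show that a node of our tableau at which one of his closure rules applies is a leaf of ours. If EMPTY or LOOP applies, then so does \loopp.

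Suppose that PRUNE or \prunez\ applies and that the walk has a tidy factorisation $tc$. Equal poised labels give equal states, so by (a) all the repeated occurrences lie in $c$. Suppose that one of $e_{l'+1},\dots,e_m$ makes progress, by fulfilling a need $\eta$ of $s$ for the first time in $c$. By (\ref{eq:persist}), $\eta$ is a need of $\Delta_{l'}=\Delta_m$. The condition of \prunez\ forbids this. The condition of PRUNE says that $\eta$ was fulfilled earlier in $c$, which is also impossible.

So $e_{l'+1}\cdots e_m$ lies within the last piece of $c$. That piece then repeats a state, contrary to (c). Hence the walk is not tidy, and the node is a leaf.

For the second claim, use $\phi_D$ from Section~\ref{sec:blind} with $k=2$. Let $D$ be a directed path on $M$ vertices starting at $r$, with a loop of colour $1$ at each vertex. Colour $2$ does not occur, so $\phi_D$ is unsatisfiable. Here $P=O(M^2)$, so Theorem~\ref{thm:size} gives $O(M^6)$ entry nodes. Each heads a static tree of polynomial size.

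In Reynolds' tableau, a branch may follow the path and take any subset of the last $M-1$ loops, once each. Its poised labels are all different, because of the atoms $a_e$. So all $2^{M-1}$ such branches are built.
\end{proof}

\subsection{The exponent of $d$}

Let $D$ be a directed path starting at $r$ with $N-2$ bundles of $a$ uncoloured edges. Close it into a cycle by $k-1$ parallel edges of colours $1,\dots,k-1$. Then $\phi_D$ is unsatisfiable, has $N$ states, and has $d=a$ once $a\ge2k$.

Consider the walks that make $k-1$ laps and close each lap with a new colour. A new colour occurs between any two visits to a state, so neither PRUNE nor \prunez\ applies. Reynolds' tableau therefore has at least $d^{(k-1)(N-2)}$ entry nodes, against our bound of $8^Nd^{\,2N+k-2}$.

Both this example and the one in Theorem~\ref{thm:compare} remain valid if his prune rules are strengthened to compare states rather than poised labels.

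\section{Conclusion}
\label{sec:concl}

The TIDY rule keeps the tree shape, the single pass and the independence of branches. It closes every branch at least as early as PRUNE does, and its worst case essentially matches the lower bounds for blind rules. A singly exponential tableau exists with a closure test in NP. If NP is hard on average, it does not exist with a polynomial-time test.

We do not know whether a worst-case assumption, such as $\mathrm{P}\ne\mathrm{NP}$, suffices for that last statement. We have not implemented TIDY, and it remains to be seen how often its savings repay the cost of the test in practice.

\end{document}
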